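\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\OO}{\mathbb O}
\newcommand{\MM}{\mathbb M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\ZC}{Z_{\mathcal C}}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bq}{\bar q}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}

\title{On the independence complex of ordinary square grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bousquet-M\'elou, Linusson and Nevo solved the hard-square model at activity $-1$ on several regions of the square lattice bounded by diagonals. For the ordinary strip with open boundary conditions, it has been conjectured since 2004 that all eigenvalues of the transfer matrix are roots of unity.

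We prove this conjecture and determine the complete spectrum, for every width, by a product formula over binary necklaces. This gives the alternating number of independent sets of every ordinary cylinder. It reproves Jonsson's theorem on odd circumferences, and settles a conjecture of Adamaszek on even ones.

Finally, we show that the Betti numbers of the independence complex of a rectangle of fixed width grow at most polynomially, and that those of a torus are not always counted by rhombus tilings.
\end{abstract}

\maketitle

\section{Introduction}

In the hard-square model, particles occupy pairwise non-adjacent vertices of the square lattice. At activity $-1$, the partition function on a finite graph $G$ is the \emph{alternating number} of independent sets,
$$
Z(G)=\sum_I(-1)^{|I|}.
$$
Up to a sign, this is the reduced Euler characteristic of the \emph{independence complex} $\Sigma(G)$, whose faces are the independent sets of $G$.

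We study the ordinary rectangle $\G(K,N)=\{1,\dots,K\}\times\{0,\dots,N-1\}$ and the ordinary cylinder $\C(K,N)=\{1,\dots,K\}\times\ZZ/N\ZZ$. Both are built row by row by the transfer matrix $\OO_K$. It is indexed by the independent sets of the path on $K$ vertices, and
$$
\OO_K(C,D)=\begin{cases} i^{|C|+|D|}&\text{if } C\cap D=\emptyset,\\ 0&\text{otherwise.}\end{cases}
$$
Its size is the Fibonacci number $F_{K+1}$, where $F_0=F_1=1$. The alternating number of the cylinder is $\ZC(K,N)=\operatorname{tr}\OO_K^N$, and we write $P_K(t)=\det(1-t\OO_K)$.

In 2004, Fendley, Schoutens and van Eerten~\cite{FSE} conjectured that the analogous matrix with periodic rows has only roots of unity as eigenvalues. They observed the same property for $\OO_K$ when $K\le9$. Jonsson~\cite{J1} proved the periodic case using rhombus tilings. Bousquet-M\'elou, Linusson and Nevo~\cite{BLN} then treated tilted rectangles, tilted cylinders and parallelograms. They found their alternating numbers and homotopy types, together with two complete spectra. All these shapes have diagonal sides. For $\OO_K$ their method gave at most $2K+1$ of the $F_{K+1}$ eigenvalues, and they asked for the others, and for the numbers $\ZC(K,N)$.

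Since then, Jonsson~\cite{J2}, building on work of Thapper~\cite{Th}, has computed $\ZC(K,N)$ for odd $N$. For fixed even $N$, Adamaszek~\cite{Ad} proved that the poles of $\sum_K\ZC(K,N)t^K$ are roots of unity, and made a conjecture on their orders. As he points out, this does not address the eigenvalues of $\OO_K$, which govern the dependence on $N$. Further data and conjectures are in~\cite{Ass,Bax}. The homotopy type of $\Sigma(\G(K,N))$ is known for $K\le6$, see Matsushita and Wakatsuki~\cite{MW1,MW2}. To our knowledge, the conjecture on $\OO_K$ has remained open.

\medskip
Our main result (Theorem~\ref{thm:main}) proves this conjecture and gives the whole spectrum. For $K\ge3$,
$$
P_K(t)\,P_{K-3}(-t)=\prod_c\bigl(1\pm t^{2h(c)}\bigr),
$$
where $c$ runs over an explicit set of binary necklaces, and the signs and exponents are read off from $c$. A formula for $\ZC(K,N)$ follows, for all $K$ and $N$. Thus the enumerative and spectral results that~\cite{BLN} obtains for tilted cylinders now have a complete counterpart for ordinary ones. On the topological side we obtain bounds on Betti numbers, but not the homotopy type.

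\medskip
The paper is organized as follows. In Section~\ref{sec:words} we encode the lower boundary of a half-infinite strip by a word. In Section~\ref{sec:pres} we find all linear relations between these words. The spectrum is derived in Section~\ref{sec:spec}, and cylinders are treated in Section~\ref{sec:cyl}. Section~\ref{sec:betti} deals with Betti numbers, and Section~\ref{sec:final} with what remains open.

Several ingredients come from earlier work. Our local rules are the steps of the matching trees of~\cite{BLN} and a case of Engstr\"om's fold lemma~\cite{En1}, in the form used in~\cite{Ad}. Four of our five letters are the sides of Jonsson's rhombi~\cite{J1}. The triangularity that we exploit is analogous to that given by Adamaszek's $\mu$-invariant for periodic rows. The new points are the reflection of words at an open boundary, the fifth letter, and the exact sequence relating widths $K$ and $K-3$.

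\section{Profiles and words}\label{sec:words}

\subsection{Generalities}
Let $V_K$ be the $\QQ$-vector space with basis $(e_C)$, indexed by the independent sets of the path $\{1,\dots,K\}$. The matrix $\OO_K$ is conjugate, by a diagonal matrix, to the matrix $\MM$ with entries
$$
\MM(C,D)=(-1)^{|C|}\sum_{X\subseteq C\cap D}(-1)^{|X|}.
$$
This expression writes $\MM$ as a product of invertible diagonal and triangular matrices. We put $T=\MM^{-1}$, so that $V_K$ is a module over $\Lambda=\QQ[T,T^{-1}]$.

A \emph{profile} is a sequence $p=(p_1,\dots,p_K)$ of integers. It describes the region $R(p)=\{(i,j):1\le i\le K,\ j\ge p_i\}$. For $n\ge\max p_i$, let
$$
z_n(p)=\sum_I(-1)^{|I|}e_{I_n},
$$
where $I$ runs over the independent sets of $R(p)\cap\{j\le n\}$, and $I_n$ is the $n$th row of $I$. Then $z_{n+1}(p)=\MM z_n(p)$, so the vector
$$
[p]=T^nz_n(p)\in V_K
$$
does not depend on $n$. Adding $1$ to all entries of $p$ multiplies $[p]$ by $T$.

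In the next lemma we display only the entries that matter. A neighbouring entry $a$ or $b$ is to be ignored if it falls outside the strip, and $\vee$ denotes the maximum.

\begin{Lemma}\label{lem:rules}
The following rules hold:
\begin{align}
[a,m,b]&=[a,m+1,b]-[a\vee(m+1),\,m+2,\,b\vee(m+1)]&&\text{if }a,b\ge m,\tag{S}\\
[a,m,b]&=-[a\vee(m+2),\,m+3,\,b\vee(m+2)]&&\text{if }a,b>m,\tag{P}\\
[a,m,m,b]&=-[a,m+2,m+2,b]&&\text{if }a,b>m.\tag{D}
\end{align}
\end{Lemma}
\begin{proof}
Take $n$ large. For (S), split the independent sets according to whether they contain the lowest vertex of the middle column. For (P), rule (S) gives $[a,m,b]=[a,m+1,b]-[a,m+2,b]$, and we apply (S) again to the first term.

For (D), let $u,v$ be the lowest vertices of the two middle columns, and $u',v'$ the vertices above them. The sets containing $u'$ cancel in pairs, by adding or removing $v$. So do the sets containing $v'$, by symmetry. Once $u'$ and $v'$ are deleted, $uv$ is an isolated edge and contributes a factor $-1$.
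\end{proof}

\subsection{Five letters}
A \emph{segment} is a finite sequence of integers, equipped with two further integers called its initial and final \emph{levels}. Its \emph{width} is the number of entries minus one. To multiply two segments, translate the second one vertically until its initial level equals the final level of the first. Then concatenate them, merging the last entry of the first and the first entry of the second into their maximum. We use five segments, called \emph{letters}, all of initial level $0$:
$$
\begin{array}{c|ccccc}
\text{letter}&x&y&\bx&\by&\xi\\ \hline
\text{entries}&(1,2)&(0,0,1)&(0,-1)&(0,-1,-1)&(0,-1,-1,0)\\
\text{final level}&2&1&-2&-1&0
\end{array}
$$
For instance, $x^2=(1,3,4)$. A word $u$ of width $K-1$ is a profile. It defines a vector $[u]$, and the same word started at level $j$ defines $T^j[u]$. The mirror symmetry of the strip reverses words, exchanges $x$ with $\bx$ and $y$ with $\by$, and fixes $\xi$. We set
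$$
q=xy+yx,\qquad \bq=\bx\by+\by\bx .
$$

Increasing $a$ or $b$ preserves the hypotheses of Lemma~\ref{lem:rules} and commutes with its conclusions. Consider an identity between segments with the same levels, obtained by applying the rules at entries other than the first and the last. It therefore remains valid after multiplication on both sides, and we call it an \emph{inner} identity. If the rules are also applied at the first entry, the identity is valid at the left end of a word, and the initial level may then change. The same holds at the right end.

\begin{Lemma}\label{lem:letters}
We have the inner identities
\begin{gather}
\bx x=-x\bx,\qquad \bx y=-y\bx,\qquad \by x=-x\by,\qquad \by y=-y\by-x^2\bx^2,\label{eq:cross}\\
\xi x=-x\xi-y^2,\qquad \xi y=-y\xi-x^2\bq.\label{eq:xi}
\end{gather}
At the left end of a word,
\begin{equation}\label{eq:left}
x=-T^4\bx,\qquad y=-T^2\by+T^5\bx^2,\qquad \xi=T^3\bq,
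\end{equation}
and at the right end,
\begin{equation}\label{eq:right}
\bx=-x,\qquad \by=-y+x^2,\qquad \xi=q.
\end{equation}
\end{Lemma}
\begin{proof}
Rule (P) gives the first three identities:
$$
(0,-1,0)=-(1,2,1),\quad (0,-1,-2,-1)=-(0,0,1,0),\quad (0,-1,0,1)=-(1,2,1,1).
$$
Rule (S) gives
$$
\by y=(0,-1,-1,-1,0)=(0,-1,0,-1,0)-(0,0,1,0,0)=\bx x\bx x-y\by,
$$
and $\bx x\bx x=-x^2\bx^2$. This proves~\eqref{eq:cross}. By (S) again,
$$
\bx\by=(0,-1,-3,-3)=(0,-1,-2,-3)-\by\bx,
$$
so that $\bq=(0,-1,-2,-3)$. Next, (D) gives $\xi x=(0,-1,-1,1,2)=-(0,1,1,1,2)$, and (S) gives
$$
y^2=(0,0,1,1,2)=(0,1,1,1,2)-(1,2,1,1,2)=-\xi x-x\xi.
$$
Similarly,
\begin{align*}
\xi y&=(0,-1,-1,0,0,1)=-(0,1,1,0,0,1)=(0,1,1,2,2,1),\\
y\xi&=(0,0,1,0,0,1)=-(0,0,1,2,2,1)=-(0,1,1,2,2,1)+(1,2,1,2,2,1).
\end{align*}
By (P), the sum of these two lines is $-(1,3,4,3,2,1)=-x^2\bq$. This proves~\eqref{eq:xi}.

At the left end, we have $x=(1,2)=-(4,3)=-T^4\bx$ and $\xi=-(0,1,1,0)=(3,2,1,0)=T^3\bq$. Finally,
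$$
y=(0,0,1)=(1,0,1)-(2,1,1)=T\bx x-T^2\by,
$$
and $T\bx x=-Tx\bx=T^5\bx^2$. This proves~\eqref{eq:left}, of which~\eqref{eq:right} is the mirror image.
\end{proof}

\subsection{Words in two letters}
Let $A=\QQ\langle x,y\rangle$ be the free algebra on $x$ and $y$. A word $u$ in these letters has a length $|u|$, a width $w(u)$ and a \emph{height} $h(u)$, which is its final level. These are additive, with
$$
w(x)=1,\quad h(x)=2,\qquad w(y)=2,\quad h(y)=1.
$$
Let $A_m$ be the span of the $F_m$ words of width $m$. An element of $A$ is \emph{homogeneous} if its words share the same length and the same height.

Put $\ep(u)=(-1)^{|u|}u$. Define two maps $\pa$ and $d$ on $A$ by
$$
\pa x=0,\quad \pa y=x^2,\qquad dx=y^2,\quad dy=0,
$$
together with the rule $\pa(uv)=\pa(u)v+\ep(u)\pa(v)$, and the same rule for $d$. Both anticommute with $\ep$, and $\pa q=dq=0$. Moreover,
\begin{equation}\label{eq:dd}
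\pa^2=d^2=0,\qquad (\pa d+d\pa)(v)=vq-qv.
\end{equation}
Indeed, all these maps are derivations, and the identities are immediate on $x$ and $y$. We extend everything $\Lambda$-linearly to $\Lambda A=\Lambda\otimes A$, and define
$$
E=\ep+\pa,\qquad B=E+T^3,\qquad B^-=E-T^3,\qquad \delta(v)=B(v)q-dv.
$$
Then $E^2=1$, and
\begin{equation}\label{eq:BB}
BB^-=1-T^6,\qquad (Bd+dB^-)(v)=vq-qv .
\end{equation}

\begin{Proposition}\label{prop:span}
Let $K\ge2$. The map $\Lambda A_{K-1}\to V_K$, $u\mapsto[u]$, is surjective. The following relations hold in $V_K$, for $a\in\{x,y\}$ and all $v\in A$ of the appropriate width:
\begin{align}
av&=T^{2h(a)}\bigl(\ep(v)\,a-B(v)\,\pa a\bigr),\label{eq:rot}\\
\delta(v)&=0.\label{eq:delta}
\end{align}
\end{Proposition}
\begin{proof}
By induction on the length of $v\in A$, the identities~\eqref{eq:cross} give
$$
\bx v=\ep(v)\bx,\qquad \by v=\ep(v)\by-\pa(v)\bx^2,\qquad\text{hence}\qquad \bq v=v\bq.
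$$
Then~\eqref{eq:xi} gives $\xi v=\ep(v)\xi-dv-\pa(v)\bq$. At the right end of a word, \eqref{eq:cross} and~\eqref{eq:right} give $\bx^2=-x^2$, $\bx\by=-yx-x^3$ and $\by\bx=-xy+x^3$, so that $\bq=-q$. Thus, at the right end of a word,
\begin{equation}\label{eq:push}
\begin{gathered}
\bx v=-\ep(v)x,\qquad \by v=-\ep(v)y+E(v)x^2,\qquad \xi v=E(v)q-dv,\\
\bx^2v=-vx^2,\qquad \bq v=-vq.
\end{gathered}
\end{equation}
Applying~\eqref{eq:left} to $xv$, $yv$ and $\xi v$, and then~\eqref{eq:push}, we obtain~\eqref{eq:rot} and~\eqref{eq:delta}.

Let $U\subseteq V_K$ be the image of $\Lambda A_{K-1}$. By~\eqref{eq:push}, we can eliminate the letters $\bx,\by,\xi$ from any word, starting from the right. So $U$ contains all words of width $K-1$ in the five letters.

Consider the segments $\alpha_r=(1,0^r,1)$ for $r\ge1$, and $\gamma_r=(2,1,0^r,1)$ for $r\ge0$. Here $0^r$ is a run of $r$ zeros, and the levels are the two extreme entries. Up to vertical translation,
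$$
\alpha_1=\bx x,\qquad \alpha_2=\xi,\qquad \gamma_0=\by,\qquad \gamma_1=\bx y.
$$
Rule (S), applied at the second zero of $\alpha_r$ and at the first zero of $\gamma_r$, gives the inner identities
$$
\alpha_r=\bx x\,\alpha_{r-2}-y\,\gamma_{r-3}\quad(r\ge3),\qquad
\gamma_r=\by\,\alpha_{r-1}-\bx x\,\gamma_{r-2}\quad(r\ge2).
$$
Hence all $\alpha_r$ and $\gamma_r$ are combinations of words. At the left end, $(0,1)=-(3,2)=-T^3\bx$, and $(0^r,1)=\alpha_{r-1}-\gamma_{r-2}$ for $r\ge2$. The right end is symmetric.

Now let $C$ be a non-empty independent set of the path. Its indicator function $p_C$ is a product of segments $\alpha_r$, possibly preceded by $(0^r,1)$ and followed by $(1,0^s)$. Therefore $[p_C]\in U$. But $z_1(p_C)=\MM^2e_C$, so $[p_C]=\MM e_C$. As $U$ is stable under $T$, it contains $e_C$ for every $C\ne\emptyset$. The coefficient of $e_\emptyset$ in $\MM e_C$ is $1$, so $U$ also contains $e_\emptyset$.
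\end{proof}

\section{A presentation of the transfer matrix}\label{sec:pres}

For $K\ge2$, let $W_K$ be the quotient of the free module $\Lambda A_{K-1}$ by the \emph{rotation relations}~\eqref{eq:rot}. By Proposition~\ref{prop:span}, $W_K$ maps onto $V_K$. We are going to identify the kernel of this map.

\subsection{Rotating words}
Put $S_m=(-1)^mE-T^3$. Note that $S_{m+1}S_m=T^6-1$.

\begin{Lemma}\label{lem:rot}
Let $u$ be homogeneous, of length $m$ and height $h$, and let $uv$ have width $K-1$. Then, in $W_K$,
$$
uv=T^{2h}\bigl(\ep^m(v)\,u+\ep^{m+1}S_m(v)\,\pa u\bigr).
$$
In particular, $qv=T^6vq$.
\end{Lemma}
\begin{proof}
We may assume that $u$ is a word, and we argue by induction on $m$. The case $m=0$ is trivial. Assume the result for $u$, and let $a$ be a letter. Since $S_m(av)=aS_{m+1}(v)+(-1)^m\pa a\,v$, we have
$$
uav=(-1)^mT^{2h}\bigl(ag+\pa a\;\ep^{m+1}(v)\,\pa u\bigr),\qquad
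g=\ep^m(v)\,u-\ep^{m+1}S_{m+1}(v)\,\pa u.
$$
Two rotations of $x$ show that $x^2f=T^8fx^2$ for all $f$. Hence
\begin{equation}\label{eq:da}
\pa a\;f=T^{2h(a)+6}f\,\pa a.
\end{equation}
Together with~\eqref{eq:rot}, this gives
\begin{equation}\label{eq:step}
uav=(-1)^mT^{2h(ua)}\Bigl(\ep(g)\,a+\bigl(T^6\ep^{m+1}(v)\,\pa u-B(g)\bigr)\pa a\Bigr).
\end{equation}
For any homogeneous $f$ of length $l$, the product rule for $\pa$ gives
\begin{equation}\label{eq:Bprod}
B\bigl(\ep^l(v)f\bigr)=-\ep^lS_{l+1}(v)\,f+\ep^{l+1}(v)\,\pa f.
\end{equation}
Applying this with $f=u$ and with $f=\pa u$, we find
\begin{align*}
B(g)&=-\ep^mS_{m+1}(v)\,u+T^6\ep^{m+1}(v)\,\pa u,\\
\ep(g)&=(-1)^m\bigl(\ep^{m+1}(v)\,u+\ep^mS_{m+1}(v)\,\pa u\bigr).
\end{align*}
Substituting in~\eqref{eq:step} proves the lemma for $ua$, since $\pa(ua)=\pa u\,a+(-1)^mu\,\pa a$.
\end{proof}

\subsection{There are no other relations}

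\begin{Proposition}\label{prop:pres}
For $K\ge4$, the module $V_K$ is the quotient of $\Lambda A_{K-1}$ by the relations~\eqref{eq:rot} and~\eqref{eq:delta}.
\end{Proposition}
\begin{proof}
Let $Q$ be this quotient. It maps onto $V_K$, so it suffices to prove that $\dim Q\le F_{K+1}$. We work in $Q$, and consider the subspaces
$$
Y_1=A_{K-1}+TA_{K-1},\qquad Y=Y_1+T^2A_{K-1}.
$$
The rotation relations read
\begin{align}
T^4\ep(v)x&=xv,\label{eq:Rx}\\
T^2\ep(v)y&=yv+T^2E(v)x^2+T^5vx^2.\label{eq:Ry}
\end{align}
By~\eqref{eq:Rx}, if a word $u$ ends with $x$, then $T^4u\in A_{K-1}$ and $T^5u\in Y_1$. So~\eqref{eq:Ry} shows that
\begin{equation}\label{eq:endy}
T^2vy\in Y_1+T^2A_{K-3}\,x^2 .
\end{equation}
Thus $Y$ is spanned by $Y_1$ and the elements $T^2u$ with $u$ ending in $x$. This gives $\dim Y\le2F_{K-1}+F_{K-2}=F_{K+1}$.

We now show that $T^3u\in Y$ for every word $u$ of width $K-1$. Let $v\in A_{K-4}$. By~\eqref{eq:delta},
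\begin{equation}\label{eq:T3q}
T^3(vxy+vyx)\in A_{K-1}.
\end{equation}
Multiplying by $T$, we get $T^4vxy\in Y_1$. Next, write~\eqref{eq:Ry} for $vx$ and multiply it by $T^2$. Since $T^7vx^3=T^3x\ep(v)x^2$, we obtain
$$
T^2yvx+T^3x\ep(v)x^2\in Y_1 .
$$
This shows that $T^3xvx^2\in Y$. After one more multiplication by $T$, it also shows that $T^3yvx\in Y$. Hence $T^3u\in Y$ whenever $u$ ends with $x^2$. The words ending with $y$ follow from~\eqref{eq:endy}, and then those ending with $yx$ follow from~\eqref{eq:T3q}.

We have proved that $TY\subseteq Y$. As $T$ is invertible and $Y$ has finite dimension, $Y$ is a $\Lambda$-submodule. It contains the generators, so $Y=Q$.
\end{proof}

\subsection{From width $K-3$ to width $K$}
Let $\delta^-(v)=B^-(v)q-dv$, and let $V_K^-$ be the space $V_K$ on which $T$ acts as $-\MM^{-1}$. Replacing $T$ by $-T$ in Proposition~\ref{prop:pres} gives a presentation of $V_K^-$, in which $B$ and $\delta$ become $B^-$ and $\delta^-$.

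\begin{Proposition}\label{prop:exact}
For $K\ge7$, the map $\delta$ induces an exact sequence of $\Lambda$-modules
$$
V_{K-3}^-\longrightarrow W_K\longrightarrow V_K\longrightarrow0 .
$$
\end{Proposition}
\begin{proof}
By Proposition~\ref{prop:pres}, the kernel of $W_K\to V_K$ is the image of $\delta:\Lambda A_{K-4}\to W_K$. It remains to check that this map kills the defining relations of $V^-_{K-3}$.

First, by~\eqref{eq:BB} and Lemma~\ref{lem:rot}, we have in $W_K$
$$
\delta\delta^-(v)=(1-T^6)vq^2-(Bd+dB^-)(v)\,q=qvq-T^6vq^2=0.
$$

Now let $a$ be a letter, and put $\tau=T^{2h(a)}$ and $v'=\ep B^-(v)$. We must prove that, in $W_K$,
\begin{equation}\label{eq:goal}
\tau^{-1}\delta(av)=\delta\bigl(\ep(v)a-B^-(v)\,\pa a\bigr).
\end{equation}
The product rules give $\delta(av)=-da\;v-a\,\delta^-(v)+\pa a\;vq$. We rotate these three terms using Lemma~\ref{lem:rot}, \eqref{eq:rot} and~\eqref{eq:da} respectively:
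\begin{align*}
da\;v&=\tau\bigl(v\,da+v'\,\pa da\bigr),\\
a\,\delta^-(v)&=\tau\Bigl(\bigl(v'q+d\ep(v)\bigr)a-\bigl((1-T^6)vq-Bd(v)\bigr)\pa a\Bigr),\\
\pa a\;vq&=\tau\,T^6vq\,\pa a.
\end{align*}
So the left-hand side of~\eqref{eq:goal} is
$$
-v\,da-d\ep(v)\,a-v'(\pa da+qa)+\bigl(vq-Bd(v)\bigr)\pa a.
$$
On the other hand, $B(\ep(v)a)=-v'a+v\,\pa a$ by~\eqref{eq:Bprod}, and $B(B^-(v)\,\pa a)=(1-T^6)v\,\pa a$. So the right-hand side of~\eqref{eq:goal} is
$$
-v\,da-d\ep(v)\,a-v'(aq-d\pa a)+dB^-(v)\,\pa a+T^6v\,\pa a\,q.
$$
By~\eqref{eq:dd} and~\eqref{eq:BB}, the difference of these two expressions is $qv\,\pa a-T^6v\,\pa a\,q$. This vanishes by Lemma~\ref{lem:rot}.
\end{proof}

\section{The complete spectrum}\label{sec:spec}

A \emph{necklace} is a non-empty word in $x$ and $y$, taken up to rotation. It is \emph{primitive} if it is not a power of a shorter word.

\begin{Theorem}\label{thm:main}
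We have $P_0=1-t$, $P_1=1-t+t^2$ and $P_2=(1-t)(1+t^2)$. For $K\ge3$,
\begin{equation}\label{eq:main}
P_K(t)\,P_{K-3}(-t)=\prod_c\bigl(1-\eta_K(c)\,t^{2h(c)}\bigr).
\end{equation}
The product runs over the primitive necklaces $c$ whose width divides $K-1$, and
$$
\eta_K(c)=\begin{cases}-1&\text{if $|c|$ is odd and $(K-1)/w(c)$ is even,}\\ \phantom{-}1&\text{otherwise.}\end{cases}
$$
In particular, all eigenvalues of $\OO_K$ are roots of unity.
\end{Theorem}

\noindent{\bf Remark.} For $K=7$ the necklaces are $x$, $y$, $xy$, $x^2y^2$ and $x^4y$, so that
$$
P_7(t)P_4(-t)=(1+t^4)(1-t^2)(1-t^6)(1-t^{12})(1-t^{18}).
$$
Formula~\eqref{eq:main} agrees with the table of $P_K$, $K\le10$, in~\cite[Section~7.2]{BLN}. It also explains the observation made there that the largest order of an eigenvalue is $4K-10$, for $K\ge5$. The factor $1-t^{4K-10}$ comes from the necklace $x^{K-3}y$.

\begin{proof}
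Let $\Pi_K(t)$ denote the right-hand side of~\eqref{eq:main}. The values of $P_0,P_1,P_2$ are immediate, and the table in~\cite[Section~7.2]{BLN} gives
\begin{align*}
P_3&=(1-t)(1+t^4),& P_4&=(1-t+t^2)(1-t^2)(1-t^4),\\
P_5&=\frac{(1-t^{10})(1+t^4)}{1+t},& P_6&=\frac{(1-t^{14})(1-t^4)^2}{1+t}.
\end{align*}
Since
\begin{align*}
\Pi_3&=(1+t^4)(1-t^2),& \Pi_4&=(1-t^4)(1-t^6),\\
\Pi_5&=(1+t^4)(1+t^2)(1-t^{10}),& \Pi_6&=(1-t^4)(1-t^8)(1-t^{14}),
\end{align*}
the theorem holds for $K\le6$. Now let $K\ge7$.

The module $W_K$ has one generator and one relation for each word $av$ of width $K-1$. This relation equates $av$ with $(-1)^{|v|}T^{2h(a)}va$, plus words having fewer letters $y$. The presentation matrix is thus block triangular, and these extra words do not affect its determinant. The determinant is therefore a product over the rotation classes of words. The class of $c^j$, with $c$ primitive, has $|c|$ elements and contributes
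$$
1-(-1)^{|c|(j|c|-1)}T^{2h(c)}=1-\eta_K(c)T^{2h(c)}.
$$
So the determinant is $\Pi_K(T)$. As $\Lambda$ is a principal ideal domain, $\Pi_K$ is the characteristic polynomial of $T$ on $W_K$, up to a scalar. Its degree is the sum of $2h(a)$ over all words $av$, so that
$$
\dim W_K=4F_{K-2}+2F_{K-3}=F_{K+1}+F_{K-2}=\dim V_K+\dim V^-_{K-3}.
$$
Hence the first map in Proposition~\ref{prop:exact} is injective. Up to scalars, the characteristic polynomials of $T$ on $V_K$ and on $V_{K-3}^-$ are $P_K(t)$ and $P_{K-3}(-t)$. This proves~\eqref{eq:main}, since both sides have constant term $1$.
\end{proof}

The matrix $\OO_K$ need not be diagonalizable, but it is close to being so.

\begin{Theorem}\label{thm:jordan}
All Jordan blocks of $\OO_K$ have size at most $2$, and blocks of size $2$ occur only at sixth roots of unity. Consequently, for fixed $K$,
$$
Z(\G(K,N))=a(N)+N\,b(N),
$$
where $a$ is periodic and $b(N+6)=b(N)$.
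\end{Theorem}
\begin{proof}
We may assume $K\ge2$. Let $u$ be a word of width $K-1$ and height $h$. Then $\pa u$ is homogeneous of height $h+3$. Lemma~\ref{lem:rot} with $v=1$, applied to $u$ and to $\pa u$, gives
$$
(1-T^{2h})u=T^{2h}\bigl((-1)^{|u|}-T^3\bigr)\pa u,\qquad (1-T^{2h+6})\,\pa u=0.
$$
So $(1-T^{2h})(1-T^{2h+6})$ kills $u$. The multiple roots of this polynomial are double, and are sixth roots of unity. Since the words generate $V_K$, the first statement follows. The second holds because $Z(\G(K,N))=\MM^{N+1}(\emptyset,\emptyset)$.
\end{proof}

\section{Grids with cylindric boundary conditions}\label{sec:cyl}

\begin{Theorem}\label{thm:cyl}
Let $N\ge1$. We have
$$
\ZC(0,N)=1,\qquad \ZC(1,N)=2\cos\frac{\pi N}3,\qquad \ZC(2,N)=1+2\cos\frac{\pi N}2 .
$$
Let $K\ge3$.
\begin{itemize}
\item If $N$ is odd, then $\ZC(K,N)=\ZC(K-3,N)$.
\item If $N$ is even, then $\ZC(K,N)=\nu(K-1,N)-\ZC(K-3,N)$, with
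$$
\nu(w,N)=\sum(-1)^{(a-1)(r+s)}\,\frac{4r+2s}{r+s}\binom{r+s}{r}.
$$
The sum runs over coprime integers $a,b\ge1$ and integers $r,s\ge0$ such that $a(r+2s)=w$ and $b(4r+2s)=N$.
\end{itemize}
\end{Theorem}

\noindent{\bf Remark.} For odd $N$, this says that $\ZC(K,N)=-2$ if $3$ divides both $K-1$ and $N$, and $\ZC(K,N)=1$ otherwise. This is the main theorem of~\cite{J2}, which we have not used.

\begin{proof}
Apply $-t\frac{d}{dt}\log$ to the identities of Theorem~\ref{thm:main}, and extract the coefficient of $t^N$. This gives the initial values and the odd case. For $N=2H$, it gives the recursion with
\begin{equation}\label{eq:nu}
\nu(w,N)=\sum_c2h(c)\,(-1)^{|c|(j-1)l}.
\end{equation}
Here $c$ runs over the primitive necklaces for which $j=w/w(c)$ and $l=H/h(c)$ are integers.

Write $j=ag$ and $l=bg$, with $a,b$ coprime, and let $c^g$ have $r$ letters $x$ and $s$ letters $y$. The exponent of $-1$ is $(ag-1)b(r+s)$. It has the same parity as $(a-1)(r+s)$, because $g$ divides $r+s$, and $b$ is odd when $a$ is even. Moreover, $2h(c)=|c|(4r+2s)/(r+s)$. Finally, for fixed $a,b,r,s$, the sum of the lengths $|c|$ is the number of words with $r$ letters $x$ and $s$ letters $y$.
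\end{proof}

The next result proves Conjecture~1.5 of Adamaszek~\cite{Ad}. We use the following theorem of Breusch~\cite{Br}: for $X\ge7$, there is a prime between $X$ and $2X$ in each non-zero residue class modulo $3$.

\begin{Theorem}\label{thm:adam}
Fix an even integer $N\ge2$.
\begin{itemize}
\item If $N\equiv2\pmod4$, then $\ZC(K,N)$ is periodic in $K$.
\item If $N\equiv0\pmod4$, then $\ZC(K,N)=a(K)+Kb(K)$, where $a$ is periodic, $b(K+6)=b(K)$, and $b$ is not identically zero.
\end{itemize}
\end{Theorem}
\begin{proof}
Write $N=2H$. For a primitive necklace $c$ with $H=l\,h(c)$, put $n(c)=l|c|$. Then $l\,w(c)=3n(c)-H$ and $H/2\le n(c)\le H$. By~\eqref{eq:nu},
$$
g(t):=\sum_{w\ge1}\nu(w,N)t^w=\sum_{c\,:\,h(c)\mid H}\frac{2h(c)\,t^{w(c)}}{1-(-1)^{n(c)}t^{w(c)}} .
$$
This is a finite sum, with simple poles at roots of unity. Let $f(t)=\sum_K\ZC(K,N)t^K$. By Theorem~\ref{thm:cyl}, $(1+t^3)f(t)-tg(t)$ is a polynomial. So the poles of $f$ are roots of unity of multiplicity at most $2$, and the double poles are the poles $\zeta$ of $g$ with $\zeta^3=-1$.

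Such a $\zeta$ satisfies $\zeta^{w(c)}=(-1)^{n}$ for some $c$, where $n=n(c)$. Taking $l$th powers, and recalling that $l$ divides $n$, we get $\zeta^{3n-H}=(-1)^n$. Thus $\zeta^H=1$, which forces $H$ to be even. This gives the announced forms of $\ZC(K,N)$ for large $K$. They extend to all $K\ge0$ by running the recursion backwards.

It remains to show that $-1$ is a pole of $g$ when $H$ is even. We have
\begin{equation}\label{eq:res}
\lim_{t\to-1}(1+t)g(t)=2H\sum_{H/2\le n\le H}\frac{(-1)^nG_n}{3n-H},
\end{equation}
where $G_n$ counts the necklaces $c$ with $n(c)=n$ and $w(c)\equiv n\pmod2$. If $n$ is coprime to $H$, then $l=1$, and $G_n=\frac1n\binom n{H-n}$. For $H=2$ and $H=6$, the limit is $-3$ and $-7/3$ respectively. Otherwise, we choose a prime $p>3$ and an index $n$ as follows.
\begin{enumerate}
\item If $3\nmid H$, take $H<p<2H$ with $p\equiv-H\pmod3$, and $n=(H+p)/3$. Then $3n-H=p$ and $n<p$.
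\item If $H=3m$, take $m<p<2m$ with $p\not\equiv-m\pmod3$, and $n=m+p$. Then $3n-H=3p$, and $\binom n{H-n}\equiv\binom m{2m-p}\not\equiv0\pmod p$.
\end{enumerate}
Such a prime exists by Breusch's theorem, apart from the cases $H=4,12,18$, where we take $p=5,7,7$. In both cases $n$ is coprime to $H$, and $p$ does not divide $G_n$. Moreover, $3n-H$ is the only denominator in~\eqref{eq:res} that is divisible by $p$. Hence the sum is not zero.
\end{proof}

For example, the values of $\nu(w,12)$ at $w=3,6,\dots,18$ are $10,16,22,16,10,4$, and they repeat with period $18$ in $w$. Since $\ZC(1,12)=2$, this gives
\begin{equation}\label{eq:twelve}
\ZC(18j+1,12)=2-6j .
\end{equation}

\section{Betti numbers}\label{sec:betti}

Let $\beta(G)$ be the sum of the reduced rational Betti numbers of $\Sigma(G)$. For the graph with no vertices, $\beta=1$.

\subsection{Open boundary conditions}
The rectangles and parallelograms of~\cite{BLN} satisfy $\beta\le1$. This fails for ordinary rectangles, where $\beta$ is unbounded already for $K=4$~\cite{MW1}. General methods such as those of~\cite{En2} give upper bounds that are exponential in the area. Words give a much smaller bound.

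\begin{Theorem}\label{thm:betti}
For $K\ge2$ and $N\ge1$,
$$
\beta(\G(K,N))\le2^{\lceil K/2\rceil}(KN+1)^{\lfloor (K-1)/2\rfloor}.
$$
\end{Theorem}
\begin{proof}
We use three standard facts (see, e.g., \cite[Section~2]{Ad}), in which $N[v]$ is the closed neighbourhood of $v$. We always have $\beta(G)\le\beta(G-v)+\beta(G-N[v])$. If $G$ has an isolated vertex, then $\beta(G)=0$. If some vertex has $v$ as its only neighbour, then $\beta(G)=\beta(G-N[v])$.

For a profile $p$, let $\beta(p)$ be the value of $\beta$ on $R(p)\cap\{j<N\}$. In rule (P), the value of $\beta$ on the left is at most its value on the right. In rule (S), it is at most the sum of the two values on the right. If $m\ge N$, the three graphs in (S) coincide, and we keep only the last term.

Start from the profile $(0,\dots,0)$, and apply (S) in columns $1,3,5,\dots$ This gives $2^{\lceil K/2\rceil}$ profiles. Each is a product of factors $\bx x$, $y$, $\by$, followed by $\bx$ if $K$ is even.

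Now any word in $x,y,\bx,\by$ starts with an unbarred letter, or ends with a barred letter, or contains a barred letter followed by an unbarred one. By the proof of Lemma~\ref{lem:letters}, we can thus apply either (P), which gives one new word, or (S), which gives two. In the latter case, $\by y$ becomes $\bx x\bx x$ or $y\by$, an initial $y$ becomes $\bx x$ or $\by$, and a final $\by$ becomes $\bx x$ or $y$. Each time, call the first outcome a \emph{loss}. A loss decreases the number of letters $y,\by$, and no other step changes this number.

We iterate until all entries are at least $N$, in which case $\beta(p)=1$. The process stops, because each step increases the sum of the entries, and adjacent entries of a word differ by at most $2$. Each binary branching deletes a vertex of the rectangle. So a branch meets at most $KN$ branchings, and it takes at most $k=\lfloor(K-1)/2\rfloor$ losses. Each initial profile therefore produces at most $\sum_{i\le k}\binom{KN}i\le(KN+1)^k$ leaves.
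\end{proof}

\subsection{Toric boundary conditions}
Let $\mathcal T(L,N)$ be the grid $\ZZ/L\ZZ\times\ZZ/N\ZZ$.

\begin{Corollary}\label{cor:torus}
For $K,N\ge3$, we have $\beta(\mathcal T(2K-2,N))\ge|\ZC(K,N)|$. Hence $\beta(\mathcal T(L,N))$ is unbounded in $L$ whenever $4$ divides $N$, and $\beta(\mathcal T(36j,12))\ge6j-2$.
\end{Corollary}
\begin{proof}
The reflection $(i,j)\mapsto(-i,j)$ acts on $\Sigma(\mathcal T(2K-2,N))$. Its invariant faces correspond to the independent sets of $\C(K,N)$. In the Hopf trace formula, a face with $r$ orbits contributes $(-1)^{r-1}$. So the reduced Lefschetz number of the reflection is $-\ZC(K,N)$. As the reflection is an involution, this number is at most $\beta$ in absolute value. Now use Theorem~\ref{thm:adam} and~\eqref{eq:twelve}.
\end{proof}

\noindent{\bf Remark.} A conjecture of Fendley states that, on a torus, $\beta$ differs by at most $4$ from the number of invariant tilings by Jonsson's rhombi. It appears as Theorem~1 in~\cite{HS} for the tori with periods $(m,-m)$ and $(v_1,v_2)$, where $3$ divides $v_1+v_2$. These include $\mathcal T(36j,12)$, with periods $(36j,-36j)$ and $(0,12)$.

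The vertices of such a tiling are the sums $a_i+b_k$, where $a_{i+1}-a_i\in\{(1,2),(2,1)\}$ and $b_{k+1}-b_k\in\{(-1,2),(-2,1)\}$. Invariance under $(0,12)$ forces both sequences of steps to be periodic, with periods at most $12$. So the number of tilings is bounded independently of $j$. Corollary~\ref{cor:torus} thus disproves the conjecture, and shows that \cite[Theorem~1]{HS} cannot hold as stated for large $j$. Jonsson's formula for the Euler characteristic is not affected.

\section{Final comments and perspectives}\label{sec:final}

\subsection{Homotopy types}
We have not determined the homotopy type of $\Sigma(\G(K,N))$ or $\Sigma(\C(K,N))$, and we do not know whether they are always wedges of spheres. The obstacle is that Lemma~\ref{lem:rot} relies on cancellations, such as $\pa^2=0$, that we have established only for alternating numbers. Lifting them to the complexes might replace the polynomial bound of Theorem~\ref{thm:betti} by a bound linear in $N$. This is the true order for $K=4,5,6$~\cite{MW1,MW2}.

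\subsection{Rectangles}
Theorem~\ref{thm:jordan} gives the form of $Z(\G(K,N))$, but not a closed formula. Matsushita and Wakatsuki ask for which $K$ this number is bounded in $N$~\cite[Problem~1.4]{MW1}. By Theorem~\ref{thm:jordan}, this is equivalent to the vanishing of the six numbers $b(0),\dots,b(5)$, which we have not evaluated in general.

\end{document}
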